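\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{{\sf E}\,}
\newcommand{\Prob}{{\sf Pr}}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title{The number of edges in $b$-simple hypergraphs with high chromatic number, for all values of the parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} The paper concerns the least number $m(n,r,b)$ of edges in a non-$r$-colorable $n$-uniform hypergraph any two edges of which have at most $b$ common vertices. We prove that
$$
  m(n,r,b)=r^{(n-1)(1+1/b)}\,(n\ln r)^{O(1)}
$$
for all $r\geqslant 2$ and $n>b\geqslant 1$, with an absolute constant in the exponent. This determines $m(n,r,b)$ up to a power of its own logarithm. The previous estimates treat $b$ as a constant, and the trimming method behind them gives nothing for $b\geqslant\sqrt n$. We also derive consequences for edge intersections and for unsatisfiable formulas.

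\section{Introduction}

We study an extremal problem on colorings of uniform hypergraphs, and first fix the terminology.

\subsection{Definitions}

A hypergraph $H=(V,E)$ is \emph{$n$-uniform} if all its edges have size $n$. It is \emph{$r$-colorable} if its vertices can be colored with $r$ colors so that no edge is monochromatic. It is \emph{$b$-simple} if $|A\cap B|\leqslant b$ for all distinct $A,B\in E$. Equivalently, any $b+1$ vertices lie in at most one edge.

For $r\geqslant 2$ and $n>b\geqslant 1$, let $m(n,r,b)$ be the least number of edges in an $n$-uniform $b$-simple hypergraph that is not $r$-colorable. The value $b=1$ corresponds to simple hypergraphs, and $b=n-1$ imposes no restriction. A uniformly random coloring shows that always
\begin{equation}\label{trivial}
  m(n,r,b)\geqslant r^{n-1}.
\end{equation}

\subsection{Related work}

The unrestricted case is the ``Property B'' problem of Erd\H{o}s and Hajnal. For two colors, Radhakrishnan and Srinivasan \cite{RS} and Erd\H{o}s \cite{Erdos} proved, respectively, that
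$$
  c_1\,(n/\ln n)^{1/2}\,2^n\leqslant m(n,2,n-1)\leqslant c_2\,n^2\,2^n.
$$
Simple hypergraphs were considered by Erd\H{o}s and Lov\'asz \cite{EL}, who obtained
$$
  \frac{r^{2n-4}}{16n(n-1)^2}\leqslant m(n,r,1)\leqslant 1600\,n^4r^{2n+2}.
$$

The problem for general $b$ is due to Kostochka, Mubayi, R\"odl and Tetali \cite{KMRT}. They showed that, for fixed $n$ and $b\leqslant n-2$, the value $m(n,r,b)$ has order $(r^{n-1}\ln r)^{1+1/b}$ as $r\to\infty$.

The other studied range is that of fixed $r$, $b$ and growing $n$. Here the lower bound of Kostochka and Kumbhat \cite{KK} was improved by Kozik \cite{Kozik} and then by Akhmejanova and Shabanov \cite{AS}, and the upper bound was improved by Kostochka and R\"odl \cite{KR}. The results of \cite{AS} and \cite{KR} give
\begin{equation}\label{known}
  c_1(r,b)\,r^{n(1+1/b)}\leqslant m(n,r,b)\leqslant c_2(r,b)\,n^{1+1/b}\,r^{n(1+1/b)}\quad\mbox{for }n>n_0(b).
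\end{equation}
Scheder \cite{Scheder} studied the analogous question for formulas and made the dependence on $b$ explicit. For $b\geqslant 2$, he proved that the least number of clauses in an unsatisfiable $n$-CNF formula whose clauses pairwise share at most $b$ variables lies between
\begin{equation}\label{scheder}
  \frac{2^{n(1+1/b)}}{2^{b+2}e^2n^{2+1/b}}\qquad\mbox{and}\qquad 2^{b+1}(n2^n)^{1+1/b}.
\end{equation}

The lower bounds in \eqref{known} and \eqref{scheder} come from \emph{trimming}: one deletes from every edge its $b$ vertices of largest degree and applies a bound on the maximum degree to what remains. The deletion makes each edge $r^b$ times more likely to be monochromatic, while the whole gain over \eqref{trivial} is about $r^{n/b}$. So for fixed $r$ the loss is superpolynomial when $b/\ln n\to\infty$, and it cancels the gain when $b\geqslant\sqrt n$. For such $b$ we know of no earlier lower bound better than those for unrestricted hypergraphs.

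\subsection{Main result}

Our result covers all values of the three parameters at once.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all integers $r\geqslant 2$ and $n>b\geqslant 1$,
$$
  (n\ln r)^{-C}\leqslant \frac{m(n,r,b)}{r^{(n-1)(1+1/b)}}\leqslant (n\ln r)^{C}.
$$
\end{theorem}

Since $\ln m(n,r,b)$ has order $n\ln r$, the two bounds differ by a polylogarithmic factor. The lower bound is the main part. The upper bound is a version of the random constructions of \cite{Erdos,KMRT}, carried out with uniform constants.

We do not determine the remaining factor, and we do not optimize $C$. In the two ranges described above, \eqref{known} and \cite{KMRT} are more precise. The theorem also does not improve the bounds for Property B itself, or the bound of \cite{AS} on the maximum edge degree.

Section 2 contains the proof of Theorem \ref{main}, and Section 3 contains the corollaries.

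\section{Proof of Theorem \ref{main}}

Instead of deleting the vertices of large degree, we color them at random, one at a time, recomputing the degrees after each step. This costs nothing on average, but the set of colored vertices now depends on the colors, and it may absorb whole edges. The key observation is that an edge is identified by the \emph{times} at which its first $b+1$ vertices were colored. This allows a first moment computation over a family of edges which is not known in advance.

A random adaptive assignment, analyzed by a weight function, was used by Scheder \cite{Scheder} to bound the size of resolution trees for linear formulas. The spare colors of Section \ref{many} follow Alon \cite{Alon}, and the proof of Proposition \ref{degree} is a weighted form of the sunflower argument of Erd\H{o}s and Rado \cite{ER}.

Throughout the section,
$$
  q=r^{(n-1)/b},\qquad \Lambda=\lceil 100\,n\ln r\rceil .
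$$
Thus $q\geqslant r$, $\Lambda\geqslant 69n$, and $r^{(n-1)(1+1/b)}=r^{n-1}q$. Since $n\ln r\geqslant 2\ln 2>1$, the number $\Lambda$ is at most a fixed power of $n\ln r$. For the same reason, any finite set of triples $(n,r,b)$ can be covered by increasing $C$.

For the lower bound, let $H=(V,E)$ be an $n$-uniform $b$-simple hypergraph with
\begin{equation}\label{assumption}
  |E|\leqslant r^{n-1}q\,\Lambda^{-114}.
\end{equation}
We show that $H$ is $r$-colorable, apart from finitely many triples $(n,r,b)$. By \eqref{trivial} we may assume $q\geqslant\Lambda^{114}$.

\subsection{The Local Lemma}

We use the following standard form of the Local Lemma \cite{EL}.

\begin{lemma}\label{LLL}
Consider finitely many events, each determined by a nonempty set of at most $n$ variables from a family of independent random variables. Suppose that, for every variable, the events whose sets contain it have total probability at most $1/(4n)$. Then with positive probability none of the events occurs.
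\end{lemma}

It follows from the general Local Lemma \cite{AlonSpencer} by assigning to each event twice its probability.

\subsection{The exposure algorithm}

The algorithm has four parameters: a number of colors $k$ with $2\leqslant k\leqslant r$, a probability $\rho\in[0,1]$, a threshold $h\in\{b,n\}$, and a limit $D\geqslant 1$ on the number of steps. Put
$$
  \theta=D^bk^{1-n},\qquad \gamma=1-\rho/2,\qquad \delta=\frac1{8n}.
$$

To \emph{expose} a vertex $v$ means to draw a list $L(v)\subseteq[k]=\{1,\ldots,k\}$, independently of the past. With probability $1-\rho$ the list is a uniformly random one-element set, and with probability $\rho$ it is a uniformly random two-element set. For $c\in[k]$ let
$$
  \mu(v,c)=\frac{k}{|L(v)|}\,\mathbf 1\{c\in L(v)\}.
$$
Then $0\leqslant\mu(v,c)\leqslant k$, and
\begin{equation}\label{moments}
  \Prob(c\in L(v))=\frac{1+\rho}{k},\qquad \E\mu(v,c)=1,\qquad \E\mu(v,c)^2=k\gamma\geqslant 1 .
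\end{equation}

Let $X$ be the current set of exposed vertices. For an edge $A$ and a color $c\in[k]$ define two weights:
$$
  w(A,c)=k^{-n}\prod_{v\in A\cap X}\mu(v,c),\qquad
  u(A,c)=k^{-|A\setminus X|}\prod_{v\in A\cap X}\mathbf 1\{c\in L(v)\}.
$$
Suppose that each exposed vertex takes a random color from its list, and each other vertex takes a random color from $[k]$. Then $w(A,c)$ is the probability that all of $A$ gets color $c$. The weight $u(A,c)$ is the probability that all of $A\setminus X$ gets color $c$, provided the lists on $A\cap X$ contain $c$, and it is zero otherwise.

An edge $A$ is \emph{tracked} while $|A\cap X|\leqslant h$. The \emph{load} of a vertex $v\notin X$ is the sum of $u(A,c)$ over all tracked edges $A\ni v$ and all $c\in[k]$. Fix an order on $V$ and proceed as follows.

\begin{enumerate}
  \item Start with $X=\emptyset$.
  \item At step $\tau=1,2,\ldots$, \emph{select} the first unexposed vertex $x_\tau$ whose load exceeds $\delta$. Then expose it and add it to $X$.
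  \item Stop when there is no such vertex, or after $D$ steps.
\end{enumerate}

An edge becomes \emph{committed} at the step at which its $(b+1)$-th vertex is selected. Let $\CC$ be the set of edges committed during the run. From Section \ref{sunflowers} on, $X$, $u$ and $w$ refer to the final state.

\subsection{Analysis of the bad events}

\subsubsection{Bad event 1: the algorithm runs out of steps}

Let $\mathcal B_1$ be the event that some unexposed vertex has load greater than $\delta$ in the final state.

\begin{proposition}\label{steps}
$\Prob(\mathcal B_1)\leqslant 8n^2(1+\rho)^hk^{1-n}|E|/D$.
\end{proposition}

\begin{proof}
Consider the nonnegative potential
$$
  \Phi=\sum_{A\ {\rm tracked}}\ \sum_{c\in[k]}u(A,c)\,|A\setminus X|\,(1+\rho)^{h-|A\cap X|}.
$$
Its initial value is $\Phi_0=n(1+\rho)^hk^{1-n}|E|$.

Suppose that $x$ is selected, and let $A\ni x$ be tracked. If $A$ remains tracked, then by \eqref{moments} the product $u(A,c)(1+\rho)^{h-|A\cap X|}$ is preserved in expectation, while $|A\setminus X|$ drops by one. Otherwise the term of $(A,c)$ disappears. In both cases this term decreases in expectation by at least $u(A,c)$.

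Hence each step decreases $\Phi$ in expectation by at least $\delta$, and the expected number of steps is at most $\Phi_0/\delta$. On $\mathcal B_1$ there are $D$ steps, so Markov's inequality applies.
\end{proof}

\subsubsection{Sunflowers of committed edges}\label{sunflowers}

Distinct edges $A_1,\ldots,A_j$, $j\geqslant 2$, form a \emph{sunflower} with \emph{kernel} $K$ if every two of them intersect exactly in $K$. The sets $A_t\setminus K$ are its \emph{petals}. Put
$$
  \Sigma(i,j)=\sum_{c\in[k]}\ \sum_{\{A_1,\ldots,A_j\}}\ \prod_{t=1}^jw(A_t,c),
$$
where the inner sum is over the sunflowers in $\CC$ with $j$ edges and a kernel of size $i$. Note that $\Sigma(i,j)=0$ for $i>b$.

\begin{proposition}\label{count}
We have
\begin{equation}\label{single}
  \E\sum_{A\in\CC}\sum_{c\in[k]}w(A,c)\leqslant D\theta,\qquad
  \E\sum_{A\in\CC}\sum_{c\in[k]}w(A,c)^2\leqslant D\theta\gamma^n,
\end{equation}
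and, for $1\leqslant i\leqslant b$ and $j\geqslant 2$,
\begin{equation}\label{sunflower}
  \E\Sigma(i,j)\leqslant n^iD\,\theta^j\left(\frac{k^2}{D}\right)^{(i-1)(j-1)}.
\end{equation}
\end{proposition}

\begin{proof}
We begin with \eqref{sunflower}. Take a color $c$ and a sunflower in $\CC$ with a kernel $K$ of size $i$. Number its edges so that none is committed earlier than $A_1$. The \emph{code} of this configuration consists of:
\begin{itemize}
  \item the color $c$;
  \item the set $T_1$ of the steps at which the first $b+1$ vertices of $A_1$ were selected;
  \item the positions of the vertices of $K$ within $A_1$, in the fixed order on $V$;
  \item for each $t\geqslant 2$, the set $T_t$ of the steps at which the first $b+1-i$ vertices of the petal $A_t\setminus K$ were selected.
\end{itemize}
The last sets exist because $A_t$ is committed. All codes belong to a set which does not depend on the run and has size at most
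\begin{equation}\label{codes}
  k\,D^{b+1}\,n^i\,D^{(b+1-i)(j-1)}.
\end{equation}

Fix an element of this set. Put $\tau_1=\max T_1$ and $\tau_t=\max(T_1\cup T_t)$ for $t\geqslant 2$. As soon as $x_{\tau_1}$ is selected, $b$-simplicity leaves at most one candidate for $A_1$, and hence for $K$. As soon as $x_{\tau_t}$ is selected, it leaves at most one candidate for $A_t$, namely the edge containing the $b+1$ vertices of $K\cup\{x_\tau:\tau\in T_t\}$. In particular, in any run at most one configuration has the given code.

Call a step $\tau$ \emph{marked} if $\tau\in T_1\cup\ldots\cup T_j$, or if for some $t$ with $\tau_t\leqslant\tau$ the candidate for $A_t$ exists and contains $x_\tau$. Whether a step is marked is known before $L(x_\tau)$ is drawn. So by \eqref{moments} the product
$$
  M=\prod_{\tau\ {\rm marked}}\mu(x_\tau,c),
$$
taken over the steps actually performed, satisfies $\E M=1$.

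Suppose that the run produces a configuration with this code. Every marked step exposes a vertex of the sunflower, and every exposed vertex of $A_1$ is exposed at a marked step.

Let $t\geqslant 2$. We claim that at most $i-1$ vertices of the petal $A_t\setminus K$ are exposed at unmarked steps. Both $\max T_1$ and $\max T_t$ come no later than the step at which $A_t$ is committed. Hence at most $b$ vertices of $A_t$ are selected before step $\tau_t$. An unmarked step exposing a vertex of the petal comes before $\tau_t$, and after all the $b+1-i$ steps of $T_t$. So there are at most $b-(b+1-i)=i-1$ such steps, as claimed.

In $w(A_t,c)$, $t\geqslant 2$, bound $\mu$ by $k$ at these vertices and at the vertices of $K$. The petals are disjoint, so the factors that remain in $w(A_1,c),\ldots,w(A_j,c)$ are exactly those of $M$. Therefore
$$
  \prod_{t=1}^jw(A_t,c)\leqslant k^{-n}\,k^{(2i-1-n)(j-1)}\,M.
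$$
Take expectations and multiply by \eqref{codes}. Since
$$
  kD^{b+1}k^{-n}=D\theta,\qquad D^{b+1-i}k^{2i-1-n}=\theta\,(k^2/D)^{i-1},
$$
we obtain \eqref{sunflower}.

For a single committed edge $A$ use the code $(c,T_1)$, which has at most $kD^{b+1}$ values, and mark steps in the same way. Then $w(A,c)=k^{-n}M$, which gives the first bound in \eqref{single}. For the second, let $M'$ be the product of $\mu(x_\tau,c)^2/(k\gamma)$ over the marked steps. By \eqref{moments}, $\E M'=1$ and
$$
  w(A,c)^2=k^{-2n}(k\gamma)^{|A\cap X|}M'\leqslant k^{-n}\gamma^nM'.\qedhere
$$
\end{proof}

\subsubsection{Bad event 2: a vertex of large committed degree}

For $S\subseteq V$ and $c\in[k]$ put
$$
  Y(S,c)=\sum_{A\in\CC:\,S\subseteq A}w(A,c).
$$
Let $\omega$ be the largest of the weights $w(A,c)$ with $A\in\CC$, or zero if $\CC$ is empty. Let $\mathcal B_2$ be the event that, for some vertex $v$ and color $c$,
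$$
  Y(\{v\},c)>\Lambda^6(\omega+10\Lambda\theta).
$$

\begin{proposition}\label{degree}
If $n\geqslant 3$ and $n^3k^4\leqslant D\leqslant r^n$, then $\Prob(\mathcal B_2)\leqslant 1/10$.
\end{proposition}

\begin{proof}
Put $j=\Lambda$ and $\varepsilon=10\Lambda\theta$. By \eqref{sunflower} and the assumption on $D$,
$$
  \E\sum_{i\geqslant 3}\Sigma(i,2)\leqslant D\theta^2\sum_{i\geqslant 3}n^i\Big(\frac{k^2}D\Big)^{i-1}\leqslant\frac{2\theta^2n^3k^4}{D}\leqslant 2\theta^2
$$
and
$$
  \E\big(\Sigma(1,j)+\Sigma(2,j)\big)\leqslant 2n^2D\theta^j .
$$
By Markov's inequality, the conditions
\begin{equation}\label{good}
  2\sum_{i\geqslant 3}\Sigma(i,2)\leqslant\varepsilon^2,\qquad
  j!\,\big(\Sigma(1,j)+\Sigma(2,j)\big)<\varepsilon^j/2
\end{equation}
fail with probability at most $\Lambda^{-2}+4n^2D\,10^{-\Lambda}$. This is less than $1/10$, because $D\leqslant r^n\leqslant e^\Lambda$. We show that \eqref{good} excludes $\mathcal B_2$.

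Fix a color $c$ and write $Y(S)=Y(S,c)$. If $|S|=3$, then expanding the square gives $Y(S)^2\leqslant\omega Y(S)+\varepsilon^2$. Hence
\begin{equation}\label{triples}
  Y(S)\leqslant\omega+\varepsilon\qquad\mbox{for }|S|=3.
\end{equation}

Now let $|S|\in\{1,2\}$, and let $Y^*$ be the maximum of $Y(S\cup\{x\})$ over $x\notin S$. We claim that
\begin{equation}\label{descent}
  Y(S)\leqslant\max(\varepsilon,\,j^2nY^*).
\end{equation}
Suppose not. Choose $j$ committed edges containing $S$ independently, each with probability proportional to $w(A,c)$. Two given choices share a vertex outside $S$ with probability at most $nY^*/Y(S)<j^{-2}$. Since $n>|S|$, this includes the case that they coincide. So with probability at least $1/2$ the chosen edges form a sunflower with kernel $S$. It follows that
$$
  j!\,\Sigma(|S|,j)\geqslant Y(S)^j/2>\varepsilon^j/2,
$$
contrary to \eqref{good}.

Apply \eqref{descent} to pairs and then to single vertices, and use \eqref{triples}. This gives $Y(\{v\})\leqslant(j^2n)^2(\omega+\varepsilon)\leqslant\Lambda^6(\omega+\varepsilon)$ for every $v$.
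\end{proof}

\subsection{Completion of the proof of the lower bound}

We need some freedom at the exposed vertices in order to deal with the committed edges. With few colors it comes from the two-element lists, and with many colors it comes from spare colors.

\subsubsection{Few colors}\label{few}

Suppose that $r\leqslant\Lambda^{20}$. If also $2^n<\Lambda^{28}$, then $\Lambda=O(\ln^2\Lambda)$, which leaves only finitely many triples $(n,r,b)$. So assume that $2^n\geqslant\Lambda^{28}$. Run the algorithm with
$$
  k=r,\qquad h=b,\qquad \rho=\min\Big(1,\frac{2\ln r}{b}\Big),\qquad D=\lfloor q\Lambda^{-30}\rfloor .
$$
Then $\theta\leqslant\Lambda^{-30}$ and $n^3k^4\leqslant\Lambda^{83}\leqslant D\leqslant r^n$. By Proposition \ref{degree}, $\Prob(\mathcal B_2)\leqslant 1/10$. Further, $(1+\rho)^b\leqslant r^2\leqslant\Lambda^{40}$, so Proposition \ref{steps} and \eqref{assumption} give
$$
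  \Prob(\mathcal B_1)\leqslant \Lambda^{42}q\Lambda^{-114}/D\leqslant 1/10 .
$$

Next we bound $\omega$. If $\rho=1$, then all lists have two elements, and $\omega\leqslant 2^{-n}\leqslant\Lambda^{-28}$. If $\rho<1$, then $\gamma^n\leqslant e^{-\rho n/2}\leqslant 1/q$, and \eqref{single} gives
$$
  \Prob(\omega>\Lambda^{-28})\leqslant\Lambda^{56}D\theta\gamma^n\leqslant\Lambda^{-4}.
$$
Thus there is a run in which $\omega\leqslant\Lambda^{-28}$ and neither $\mathcal B_1$ nor $\mathcal B_2$ occurs. Fix such a run.

Color all vertices independently, choosing uniformly from $L(v)$ for $v\in X$ and from $[r]$ for $v\notin X$. Consider two kinds of events.
\begin{itemize}
  \item For $A\notin\CC$ and $c$ with $u(A,c)>0$, take the event that all of $A\setminus X$ gets color $c$. It has probability $u(A,c)$ and is determined by the nonempty set $A\setminus X$.
  \item For $A\in\CC$ and any $c$, take the event that all of $A$ gets color $c$. It has probability $w(A,c)$ and is determined by $A$.
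\end{itemize}
The edges outside $\CC$ are exactly the tracked ones. So the events of the first kind have total probability at most $1/(8n)$ at an unexposed vertex, and they involve no exposed vertex. At any vertex, the events of the second kind have total probability at most
$$
  r\Lambda^6(\Lambda^{-28}+10\Lambda^{-29})\leqslant 2\Lambda^{-2}\leqslant\frac1{8n}.
$$
By Lemma \ref{LLL} all these events can be avoided, and then no edge is monochromatic.

\subsubsection{Many colors}\label{many}

Suppose that $r>\Lambda^{20}$. Put
$$
  \sigma=1-\Lambda^{-8/n},\qquad t=\lceil\sigma r\rceil,\qquad k=r-t,
$$
and call the last $t$ colors \emph{spare}. We have $\sigma\geqslant 1-e^{-2/n}\geqslant 1/n$. Also $\Lambda^{-8/n}r\geqslant\Lambda^{16}$, so $k\geqslant\Lambda^{-8/n}r\,(1-\Lambda^{-16})$. Consequently,
\begin{equation}\label{palette}
  t\geqslant r/n,\qquad k^{n-1}\geqslant\Lambda^{-9}r^{n-1}.
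\end{equation}

Run the algorithm with this $k$ and with
$$
  h=n,\qquad\rho=0,\qquad D=\lfloor q\Lambda^{-16}\rfloor .
$$
Then $\theta\leqslant\Lambda^{-7}$, and Proposition \ref{steps} gives $\Prob(\mathcal B_1)\leqslant\Lambda^{11}q\Lambda^{-114}/D\leqslant 1/10$.

Now every exposed vertex has a single color, and all edges are tracked. Outside $\mathcal B_1$, Lemma \ref{LLL} extends the coloring of $X$ to $V$, using colors from $[k]$, so that every monochromatic edge lies inside $X$. Let $\mathcal M$ be the set of monochromatic edges inside $X$. Each of them is committed and has $w$-weight $1$ in its own color.

We repair $\mathcal M$ by giving spare colors to some vertices of $X$. An edge can then be monochromatic in only two ways: it belongs to $\mathcal M$ and is untouched, or all its vertices get the same spare color. By $b$-simplicity, a set $T\subseteq V$ contains at most $|T|^b$ edges through any given vertex.

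\medskip
\emph{Case 1: $b\leqslant(n-1)/5$.} Then $n\geqslant 6$, $q\geqslant r^5$ and $D\geqslant r^5\Lambda^{-17}\geqslant n^3k^4$. So Proposition \ref{degree} applies, and we can fix a run outside $\mathcal B_1\cup\mathcal B_2$. As $\omega\leqslant 1$, every vertex lies in at most $2\Lambda^6$ edges of $\mathcal M$.

Let each vertex of $X$, independently, keep its color with probability $1-\sigma$, and otherwise take a uniformly random spare color. An edge of $\mathcal M$ is untouched with probability $(1-\sigma)^n=\Lambda^{-8}$. An edge inside $X$ becomes monochromatic in a spare color with probability $t(\sigma/t)^n\leqslant r^{1-n}$. At any vertex these events have total probability at most
$$
  2\Lambda^{-2}+D^br^{1-n}\leqslant 2\Lambda^{-2}+\Lambda^{-16}\leqslant\frac1{4n}.
$$
Lemma \ref{LLL} gives a proper $r$-coloring.

\medskip
\emph{Case 2: $b>(n-1)/5$.} By \eqref{single}, there is a run outside $\mathcal B_1$ in which $|\mathcal M|\leqslant 10D\theta$. Choose one vertex from each edge of $\mathcal M$, and let $T$ be the set of chosen vertices. Give the vertices of $T$ independent uniformly random spare colors. By \eqref{palette} and $D^b\leqslant r^{n-1}$, the events that an edge inside $T$ is monochromatic have, at any vertex, total probability at most
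$$
  |T|^b\,t^{1-n}\leqslant(10D\theta)^b\,n^{5b}\,r^{1-n}\leqslant(10\,\theta n^5)^b\leqslant\frac1{4n}.
$$
Lemma \ref{LLL} again gives a proper $r$-coloring. The lower bound is proved.

\subsection{The upper bound}

Put
$$
  s=\lceil\Lambda^5q/r\rceil,\qquad N=rs,\qquad m=\lceil 8r^ns\ln(er)\rceil,\qquad B={n\choose b+1}.
$$
Since $q\geqslant r$, we have $s\geqslant\Lambda^5$ and $m\leqslant\Lambda^6r^{n-1}q$. Choose $n$-subsets $A_1,\ldots,A_m$ of $[N]$ independently and uniformly. Keep $A_i$ if it has at most $b$ common vertices with each earlier set. The kept sets form a $b$-simple hypergraph. Every $r$-coloring of $[N]$ has a class of size at least $s$, so it suffices to show that, with positive probability, every $s$-set contains a kept set.

We shall use that, for every integer $x\geqslant n$,
\begin{equation}\label{binomial}
  {x\choose b+1}\Big/B^2\geqslant(x/n^2)^{b+1}.
\end{equation}
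Fix an $s$-set $S$, and put
$$
  Z=\frac1B\sum_{i=1}^m{|A_i\cap S|\choose b+1},\qquad z=\frac1{2B^2}{s\choose b+1}.
$$
The variable $Z$ is a sum of independent terms from $[0,1]$, with $\E Z=m{s\choose b+1}/{N\choose b+1}$. By \eqref{binomial} and $N^b\geqslant\Lambda^{5b}r^{n-1}$,
$$
  {N\choose b+1}\Big/B^2\geqslant N\,r^{n-1}\,\Lambda^{5b}n^{-4b}\geqslant 12m,
$$
so $z\geqslant 6\,\E Z$. Also $z\geqslant s^2/(2n^4)\geqslant s\Lambda/2$ by \eqref{binomial}. Chernoff's bound now gives
$$
  \Prob(Z\geqslant z)\leqslant 2^{-z}\leqslant(er)^{-2s}.
$$

Each $A_i$ lies in $S$ with probability at least $r^{-n}(1-n^2/s)\geqslant r^{-n}/2$. Suppose that $A_1,\ldots,A_{i-1}$ cover at most $Bz$ of the $(b+1)$-subsets of $S$. This holds for every $i$ if $Z<z$. Then a uniformly random $n$-subset of $S$ contains a covered $(b+1)$-set with probability at most $B^2z/{s\choose b+1}=1/2$. So, given the earlier sets, $A_i$ is kept and lies in $S$ with probability at least $r^{-n}/4$.

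Hence $S$ contains no kept set with probability at most
$$
  (er)^{-2s}+(1-r^{-n}/4)^m\leqslant 2(er)^{-2s}.
$$
There are at most $(er)^s$ choices of $S$, and $2(er)^{-s}<1$. This completes the proof of Theorem \ref{main}.

\section{Corollaries}

\subsection{The sizes of edge intersections}

For a fixed number of colors, Theorem \ref{main} shows how small the intersections can be made at a polynomial cost in the number of edges.

\begin{corollary}
Let $r\geqslant 2$ be fixed. Then, uniformly in $1\leqslant b<n$,
$$
  \log_r m(n,r,b)=n+\frac nb+O(\ln n).
$$
In particular, for a sequence $b=b(n)$, we have $m(n,r,b)\leqslant n^{O(1)}r^n$ if and only if $b=\Omega(n/\ln n)$.
\end{corollary}

The lower bound can also be read as a statement about arbitrary hypergraphs.

\begin{corollary}
Every non-$r$-colorable $n$-uniform hypergraph with $Lr^{n-1}$ edges has two distinct edges with at least
$$
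  \frac{(n-1)\ln r}{\ln L+C\ln(n\ln r)}
$$
common vertices.
\end{corollary}

\begin{proof}
Let $b$ be the largest size of an intersection of two distinct edges. A family of disjoint edges is $r$-colorable, so $1\leqslant b<n$. Theorem \ref{main} gives $L\geqslant r^{(n-1)/b}(n\ln r)^{-C}$. It remains to solve for $b$.
\end{proof}

For example, a non-$2$-colorable $n$-uniform hypergraph with $n^{O(1)}2^n$ edges has two edges sharing $\Omega(n/\ln n)$ vertices. By the upper bound in Theorem \ref{main}, this order is best possible.

\subsection{Unsatisfiable formulas}

The two bounds in \eqref{scheder} differ by a factor greater than $4^b$. Our method reduces the gap to a polynomial in $n$.

\begin{corollary}
Uniformly in $1\leqslant b<n$, the least number of clauses in an unsatisfiable $n$-CNF formula whose clauses pairwise share at most $b$ variables is $2^{n+n/b}\,n^{O(1)}$.
\end{corollary}

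\begin{proof}
The variable sets of the clauses form a $b$-simple hypergraph, and each edge $A$ carries one forbidden assignment $\varphi_A:A\to\{1,2\}$. For the lower bound we repeat Section \ref{few} with $r=k=2$. In the weights of $A$ we replace the color $c$ at a vertex $v$ by $\varphi_A(v)$, and we omit the sums over $c$. We stop the algorithm after $\lfloor D/2\rfloor$ steps, keeping $\theta=D^b2^{1-n}$. This multiplies the bound of Proposition \ref{steps} by at most $3$, and the result is still less than $1/10$.

Only the codes in Proposition \ref{count} need a change. Instead of $c$, a code records the value $\varphi_{A_t}(x_\tau)$ for every $t$ and every $\tau\in T_t$. These sets of steps are disjoint. At a marked step we use the recorded value if there is one. Otherwise we use the value forbidden by the candidate of least index that is already identified and contains $x_\tau$. In either case the value is known before the list is drawn, so again $\E M=1$. A step together with a value has at most $D$ possibilities, so the number of codes is still bounded by \eqref{codes}, or by $kD^{b+1}$ for a single edge. Hence Propositions \ref{count} and \ref{degree}, and the application of Lemma \ref{LLL}, are unchanged.

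For the upper bound put $N=\lceil n^42^{n/b}\rceil$. In a maximal $b$-simple family of $n$-subsets of $[N]$, every $n$-set shares more than $b$ vertices with some member. So the family has at least ${N\choose b+1}/B^2\geqslant 2^nN$ members, by \eqref{binomial}. Take $2^nN$ of them and, as in \cite{Scheder}, choose all signs at random. The expected number of satisfying assignments is at most $2^Ne^{-N}<1$.
\end{proof}

\end{document}
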